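\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Hom{\mathrm{Hom}}
\def\lhom{\underline{\Hom}}
\def\Ext{\mathrm{Ext}}
\def\cext{\widehat{\Ext}{}}
\def\mod{\mathrm{mod}}
\def\Ker{\mathrm{Ker}}
\def\Coker{\mathrm{Coker}}
\def\rap{\mathrm{rap}}
\def\lap{\mathrm{lap}}
\def\H{\mathrm{H}}
\def\T{\mathsf{T}}
\def\m{\mathfrak m}
\def\Z{\mathbb Z}
\def\C{\mathcal C}
\def\G{\mathcal G}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\sG{\underline{\G}}
\def\gp{\G^{\bot}}
\def\pgp{{}^{\bot}(\G^{\bot})}

\begin{document}

\title{A splitting lemma for approximations by G-projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be the category of finitely generated G-projective modules over a commutative Noetherian ring $R$, and let $\rap\,\G$ consist of the modules having right $\G$-approximations.
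For Henselian local $R$, Takahashi proved that $\rap\,\G$ is thick, and is generated by $\G$ and $\gp$ under direct summands and extensions.
We give a short proof, valid for every $R$, which uses no minimal approximations.
It rests on one observation: every right $\G$-approximation splits on Tate cohomology.
We also recover the other theorems of Takahashi's paper, and show that the equality $\G=\pgp$ always holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

G-projective modules, or modules of G-dimension zero, go back to Auslander and Bridger \cite{ABr}.
Over a Gorenstein local ring they are the maximal Cohen-Macaulay modules, and Auslander and Buchweitz \cite{ABu} showed that every module is then approximated by them.
Over other rings this often fails \cite{CPST}, and one wants to describe the modules for which an approximation exists.

Throughout, $R$ is a commutative Noetherian ring.
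Modules are finitely generated unless stated otherwise, and $\mod\,R$ is their category.
Subcategories are full and closed under isomorphisms.
We write $\G$ for the subcategory of G-projective modules, and $\rap\,\G$ for that of modules having right $\G$-approximations.
Our purpose is to give a simpler proof of the following structure theorem, which Takahashi \cite[Theorem 6.8]{T} established over Henselian local rings.

\begin{thm*}
The subcategory $\rap\,\G$ is thick.
It is the smallest subcategory of $\mod\,R$ that contains $\G$ and $\gp$ and is closed under direct summands and extensions.
\end{thm*}

The proof in \cite{T} first passes to a minimal approximation, which is where the Henselian hypothesis is needed, and applies Wakamatsu's lemma to put its kernel in $\gp$.
Later work takes the same first steps; see \cite[Section 2]{CPST}.
Closure under extensions is then quoted from Auslander and Reiten \cite{AR}.
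Separate constructions deal with passing to a syzygy, returning from a syzygy, cokernels of monomorphisms, and generation.

We work instead with an arbitrary right $\G$-approximation $X\to M$, with kernel $K$.
Using only that $\Hom_R(X,K)$ is finitely generated, we show that Tate cohomology does not distinguish $X$ from $M\oplus K$ (Lemma \ref{split}).
Generation follows by taking one cokernel, and the three cases of thickness follow together from the long exact sequence.
The whole proof is in Section 3, and Section 2 recalls the standard facts it needs.
No result of \cite{T} is used.

The ingredients have precedents.
The first step of Lemma \ref{split} is the pushout from the proof of Wakamatsu's lemma \cite[Lemma 2.1.1]{Xu}, stopped before minimality is invoked.
Its conclusion is modeled on Villamayor's criterion for flatness \cite[(4.23)]{Lam}.
Neeman \cite[Proposition 1.4]{N} splits approximations in a triangulated category in which idempotents split and all objects have approximations; here only $M$ is assumed to have one.
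The translation into functors (Lemma \ref{fg}) is Takahashi's \cite[Corollary 7.7]{T}, and our treatment of the long exact sequence is the usual one for coherent functors; compare \cite[Section 4]{Ro}.

The remaining sections, which the proof above does not need, treat the other four theorems of \cite{T}.
Section 4 reads off the characterization of $\rap\,\G$ by Tate cohomologies.
Section 5 proves that $\G=\pgp$ for every $R$.
This answers \cite[Question 4.7]{T}, which Dey, Liu and Lu \cite{DLL} settled for Cohen-Macaulay local rings.
Section 6 deduces the two criteria for contravariant finiteness.

We close the introduction by fixing terminology.

\begin{defn}
Let $\X$ be a subcategory of $\mod\,R$.
\begin{enumerate}
\item
A {\it right $\X$-approximation} of $M$ is a map $X\to M$ with $X\in\X$ through which all maps from modules in $\X$ to $M$ factor.
We call $\X$ {\it contravariantly finite} in a subcategory containing it if each module there has one.
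{\it Left $\X$-approximations} and {\it covariant finiteness} are the dual notions.
\item
$\X$ is {\it thick} if it is closed under direct summands, and contains all three terms of a short exact sequence as soon as it contains two.
\item
$\X^{\bot}$ consists of the modules $M$ with $\Ext_R^{>0}(\X,M)=0$, and ${}^{\bot}\X$ of those with $\Ext_R^{>0}(M,\X)=0$.
\end{enumerate}
\end{defn}

\section{Basic properties of $\G$}

In this section, we recall G-projective modules and their Tate cohomologies.
Put $(-)^{\ast}=\Hom_R(-,R)$.

\begin{defn}
A module $G$ is {\it G-projective} if $G\cong\Coker(F_1\to F_0)$ for a complex $F$ of projective modules such that $F$ and $F^{\ast}$ are exact.
We call $F$ a {\it complete resolution} of $G$.
For $i\in\Z$ and a module $M$, set
$$
\Omega^iG=\Coker(F_{i+1}\to F_i),\qquad \cext_R^i(G,M)=\H^i(\Hom_R(F,M)).
$$
\end{defn}

This agrees with the definition by reflexivity and vanishing of Ext; see \cite[Theorem 3.1]{AM}.
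The subcategory $\G$ contains the projective modules, and is closed under extensions and kernels of epimorphisms \cite[Lemma 2.3]{AM}.
By definition, each $G\in\G$ fits into an exact sequence
\begin{equation}\label{cosyz}
0\to G\overset{j}{\to}P\to\Omega^{-1}G\to0
\end{equation}
with $P$ projective and $\Omega^{-1}G\in\G$.

For maps $a,b:M\to N$, write $a\equiv b$ if $a-b$ factors through a projective module.
The classes form an $R$-module $\lhom_R(M,N)$.
The {\it stable category} $\sG$ has the objects of $\G$, with these classes as morphisms.
By the comparison theorem for complete resolutions (see \cite[Section 5]{AM} and \cite{Bu}), the assignment $G\mapsto F$ identifies $\sG$ with the homotopy category of complete resolutions.
The shift of complexes therefore makes each $\Omega^i$ an autoequivalence of $\sG$.
We consider the following contravariant functors on $\sG$:
$$
\T_M=\lhom_R(-,M)|_{\sG},\qquad \T^i_M=\cext_R^i(-,M)|_{\sG}.
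$$

\begin{prop}\label{tate}
\begin{enumerate}
\item
$\T^i_M\cong\T_M\circ\Omega^i$, naturally in $M$.
In particular, $\T^0_M\cong\T_M$, and $\T^i_X\cong\T_{\Omega^{-i}X}$ for $X\in\G$.
\item
An exact sequence $0\to L\to M\to N\to0$ induces an exact sequence
$$
\cdots\to\T^i_L\to\T^i_M\to\T^i_N\to\T^{i+1}_L\to\cdots.
$$
\item
$Y\in\gp$ if and only if $\T_Y=0$.
In particular, $\gp$ is thick and contains $R$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The cocycles in $\Hom_R(F_i,M)$ are the maps $\Omega^iG\to M$, and the coboundaries are those that extend to $F_{i-1}$.
As $F^{\ast}$ is exact, the latter are exactly the maps factoring through a projective module.

(2) Apply $\Hom_R(F,-)$ and take cohomology.

(3) We have $\T^i_Y(G)=\Ext_R^i(G,Y)$ for $i>0$, and by (1) the vanishing of $\T^i_Y$ does not depend on $i$.
Thickness now follows from (2).
\end{proof}

The functors $\T_X$ with $X\in\G$ are the {\it representable} ones, and their quotients are called {\it finitely generated}.
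By Yoneda's lemma, representable functors are projective, and every morphism $\T_X\to\T_M$ with $X\in\G$ is induced by a map $X\to M$.
Projectivity shows that an extension of finitely generated functors is finitely generated.
Note also that adding a projective summand to $X$ does not change $\T_X$, so the map $X\to M$ may always be taken surjective.

\begin{lem}\label{fg}
A module $M$ lies in $\rap\,\G$ if and only if $\T_M$ is finitely generated.
\end{lem}

\begin{proof}
A right $\G$-approximation $X\to M$ induces an epimorphism $\T_X\to\T_M$.
Conversely, let a surjection $f:X\to M$ with $X\in\G$ induce an epimorphism.
Given $g:G\to M$ with $G\in\G$, we have $g\equiv fa$ for some $a$.
The difference $g-fa$ factors through a projective module, hence through $f$.
So $g$ factors through $f$.
\end{proof}

\section{The structure of $\rap\,\G$}

In this section, we prove the splitting lemma and derive the main theorem from it.

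\begin{lem}\label{split}
Let $f:X\to M$ be a right $\G$-approximation with kernel $K$.
There is a map $r:X\to K$ such that $\binom{f}{r}:X\to M\oplus K$ induces an isomorphism $\T_X\cong\T_M\oplus\T_K$.
\end{lem}

\begin{proof}
Let $\iota:K\to X$ be the inclusion.
We first show:
$$
\text{for each $g:G\to K$ with $G\in\G$, there is $r_g:X\to K$ with $r_g\iota g\equiv g$.}
$$
Take $j:G\to P$ as in \eqref{cosyz}, and let $Z$ be the pushout of $\iota g$ and $j$.
It is an extension of $\Omega^{-1}G$ by $X$, so $Z\in\G$.
The maps $f:X\to M$ and $0:P\to M$ define a map $Z\to M$, which lifts along $f$.
The lift consists of maps $e:X\to X$ and $s:P\to X$ with
$$
fe=f,\qquad fs=0,\qquad e\iota g=sj.
$$
Thus $r_g:=1-e$ and $s$ take values in $K$, and $g-r_g\iota g=sj\equiv0$, as required.

Now let $g_1,\dots,g_n$ generate the $R$-module $\Hom_R(X,K)$, and let $r$ be the map just constructed for $(g_1,\dots,g_n):X^n\to K$.
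By linearity, $r\iota a\equiv a$ for all $a:X\to K$.
This applies to $a=r_g$, so for {\it every} $g:G\to K$ with $G\in\G$ we get
$$
r\iota g\equiv r\iota r_g\iota g\equiv r_g\iota g\equiv g.
$$
Hence $r$ induces a left inverse of the first map in $\T_K\to\T_X\to\T_M\to0$.
This sequence is exact by Proposition \ref{tate}(2), because the approximation $f$ is surjective (as $R\in\G$) and induces an epimorphism.
The assertion follows.
\end{proof}

\begin{thm}\label{main}
\begin{enumerate}
\item
$\rap\,\G$ is a thick subcategory of $\mod\,R$.
\item
A module lies in $\rap\,\G$ if and only if it is a direct summand of a module $E$ admitting an exact sequence $0\to X\to E\to Y\to0$ with $X\in\G$ and $Y\in\gp$.
Hence $\rap\,\G$ is the smallest subcategory that contains $\G$ and $\gp$ and is closed under direct summands and extensions.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Closure under direct summands is clear from Lemma \ref{fg}.
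Suppose that two terms of a short exact sequence lie in $\rap\,\G$, and let $W$ be the third.
Whatever the position of $W$, Proposition \ref{tate}(2) gives an exact sequence
$$
A\to\T_W\to B\overset{\beta}{\to}C
$$
in which $A,B,C$ are Tate cohomology functors of the other two terms.
They are direct summands of representable functors, by Lemma \ref{split} and Proposition \ref{tate}(1).
Write $\T_X=B\oplus B'$ and $\T_Z=C\oplus C'$ with $X,Z\in\G$.
The morphism $\beta\oplus0:\T_X\to\T_Z$ is induced by a map $u:X\to Z$, which we may take surjective.
Then $\Ker\,u\in\G$, and $\T_{\Ker\,u}$ maps onto $\Ker\,\beta\oplus B'$ by Proposition \ref{tate}(2).
So $\Ker\,\beta$ is finitely generated, as is the image of $A$.
Therefore $\T_W$ is finitely generated, and $W\in\rap\,\G$.

(2) By Lemma \ref{fg} and Proposition \ref{tate}(3), $\rap\,\G$ contains $\G$ and $\gp$.
So (1) gives the ``if'' part.
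For $M\in\rap\,\G$, take $f,r$ as in Lemma \ref{split} and an embedding $j$ of $X$ in a projective module $P$.
These three maps give an exact sequence
$$
0\to X\to M\oplus K\oplus P\to Y\to0.
$$
Its first map induces an isomorphism on $\T$, hence on every $\T^i$.
The long exact sequence yields $\T_Y=0$, that is, $Y\in\gp$.
\end{proof}

\section{A characterization by Tate cohomologies}

In this section, we note that Lemma \ref{split} also gives \cite[Theorem 7.5]{T}.
A functor on $\sG$ is {\it finitely presented} if it is the cokernel of a morphism of representable functors.
Such functors form the category $\mod\,\sG$.

\begin{thm}
For a module $M$ and any integer $i$, the following are equivalent:
\begin{enumerate}
\item $M\in\rap\,\G$;
\item $\T^i_M$ is finitely generated;
\item $\T^i_M$ is finitely presented;
\item $\T^i_M$ is a projective object of $\mod\,\sG$.
\end{enumerate}
In particular, each of {\rm(2)--(4)} holds for some $i$ if and only if it holds for all $i$.
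\end{thm}

\begin{proof}
Since $\Omega^i$ is an autoequivalence, we may assume $i=0$.
If (1) holds, then $\T_M$ is a direct summand of a representable functor by Lemma \ref{split}.
It is thus projective and the cokernel of an idempotent endomorphism of that functor, which gives (4).
Clearly (4) $\Rightarrow$ (3) $\Rightarrow$ (2), and (2) $\Rightarrow$ (1) is Lemma \ref{fg}.
\end{proof}

\section{The equality of $\G$ and $\pgp$}

According to \cite[Theorem 4.5]{T}, one has $\G=\pgp$ exactly when all modules in $\pgp$ are torsionless.
In this section, we show that both conditions always hold.
In \cite{T} and \cite{DLL} the canonical module serves as a test object.
We replace it by a familiar substitute, the Matlis dual of a Koszul complex.

\begin{lem}\label{test}
For each maximal ideal $\m$ there is a module $Y\in\gp$ with the following property.
If $F$ is a complex of projective modules and $F^{\ast}$ is exact, then $\Hom_R(F,Y)$ is exact if and only if $F_{\m}$ is exact.
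\end{lem}

\begin{proof}
Let $K$ be the Koszul complex on generators $x_1,\dots,x_n$ of $\m$.
Let $I$ be the injective hull of $R/\m$, which need not be finitely generated.
The complex $D=\Hom_R(K,I)$ lies in homological degrees $0,\dots,-n$ and has homology of finite length.
So there is a quasi-isomorphism $Q\to D$, where the $Q_i$ are finitely generated projective modules and $Q_i=0$ for $i<-n$.
Put $Y=\Coker(Q_1\to Q_0)$.
We obtain a quasi-isomorphism of bounded complexes
$$
Q'=(0\to Y\to Q_{-1}\to\cdots\to Q_{-n}\to0)\longrightarrow D.
$$
The functor $\Hom_R(F,-)$ preserves such quasi-isomorphisms, and each $\Hom_R(F,Q_i)$ is exact because $F^{\ast}$ is.
Hence $\Hom_R(F,Y)$ has the same cohomology as $\Hom_R(F,Q')$, and as $\Hom_R(F,D)\cong\Hom_R(F\otimes_RK,I)$.
The last complex is exact if and only if $(F\otimes_RK)_{\m}$ is.
By Nakayama's lemma, applied to homology for one $x_i$ at a time, this holds if and only if $F_{\m}$ is exact.
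Taking complete resolutions for $F$ shows that $Y\in\gp$.
\end{proof}

\begin{thm}\label{perp}
One has $\G=\pgp$.
\end{thm}

\begin{proof}
The inclusion $\G\subseteq\pgp$ is trivial.
Let $M\in\pgp$, with projective resolution $F_{\geq0}$.
Since $R\in\gp$, the sequence $0\to M^{\ast}\to F_0^{\ast}\to F_1^{\ast}\to\cdots$ is exact.
Splice it with a projective resolution of $M^{\ast}$ and dualize.
This extends $F_{\geq0}$ to a complex $F$ of projective modules with $F^{\ast}$ exact.
Let $Y\in\gp$.
Its syzygies $\Omega^nY$ lie in $\gp$ by Proposition \ref{tate}(3), so for $i\in\Z$ and $n\gg0$ we have
$$
\H^i(\Hom_R(F,Y))\cong\H^{i+n}(\Hom_R(F,\Omega^nY))=\Ext_R^{i+n}(M,\Omega^nY)=0.
$$
By Lemma \ref{test}, $F$ is exact at every maximal ideal.
Thus $F$ is a complete resolution of $M$.
\end{proof}

\section{$\G$-approximations over Cohen-Macaulay rings and reduced rings}

In this section, we derive the criteria of \cite[Theorems 5.3 and 8.9]{T}.
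In the first, the hypothesis that $R$ is generically Gorenstein is no longer needed.

Let $\C$ consist of the maximal Cohen-Macaulay modules, including $0$.
We use here, and only here, Wakamatsu's lemma in the following form (see \cite[Proposition 2.4]{T0} and \cite[Lemma 2.1.2]{Xu}).
Let $R$ be Henselian local, and let $\Y$ be closed under direct summands and extensions.
If a module has a left $\Y$-approximation, then it has one whose cokernel $Z$ satisfies $\Ext_R^1(Z,\Y)=0$.

\begin{thm}
Let $R$ be a Henselian Cohen-Macaulay local ring with canonical module $\omega$.
If $\Y=\gp\cap\C$ is covariantly finite in $\C$, then $\G$ is contravariantly finite in $\mod\,R$, and in particular in $\C$.
\end{thm}

\begin{proof}
The depth lemma gives $\G\subseteq\C$, so $\Y$ contains $\omega$ as well as $R$.
By canonical duality, each $W\in\C$ has an exact sequence $0\to W\to\omega^n\to W'\to0$ with $W'\in\C$.
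If $W\in\Y$, then $W'\in\Y$.

Let $M\in\C$, and choose a left $\Y$-approximation $M\to Y$ with cokernel $Z$ as above.
It is injective, because $M$ embeds in some $\omega^n$.
We have $\Ext_R^1(Z,\Y)=0$, and $\Ext_R^{\geq2}(Z,\omega)=0$ since $M,Y\in\C$.
Dimension shifting from $W$ to $W'$ gives $\Ext_R^{>0}(Z,\Y)=0$.
Put $d=\dim R$.
For $V\in\gp$ and $i>0$, we have $\Omega^dV\in\Y$, whence $\Ext_R^i(Z,V)\cong\Ext_R^{i+d}(Z,\Omega^dV)=0$.
So $Z\in\G$ by Theorem \ref{perp}, and $M\in\rap\,\G$ by Theorem \ref{main}.
Every module has its $d$th syzygy in $\C$, so thickness gives $\rap\,\G=\mod\,R$.
\end{proof}

Let $\lap\,\G$ consist of the modules having left $\G$-approximations.
The exact sequence in the next proof is taken from \cite[Proposition 8.2]{T}.

\begin{thm}
If $R$ is reduced and $\lap\,\G\subseteq\rap\,\G$, then $\G$ is contravariantly finite in $\mod\,R$.
\end{thm}

\begin{proof}
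Let $I$ be an ideal, and put $J=(0:I)$ and $N=R/(I+J)$.
As $R$ is reduced, $I\cap J=0$ and $N^{\ast}\cong J\cap(0:J)=0$.
Modules in $\G$ embed in projective modules, so $\Hom_R(N,\G)=0$.
Thus $N\to0$ is a left $\G$-approximation, and $N\in\rap\,\G$.
Applying Theorem \ref{main}(1) to the exact sequence
$$
0\to R\to R/I\oplus R/J\to N\to0,
$$
we get $R/I\in\rap\,\G$.
Every module is an iterated extension of cyclic modules, so $\rap\,\G=\mod\,R$.
\end{proof}

\end{document}
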